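\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{question}[Lemma]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\fm}{\mathfrak{m}}

\title[Pure projective modules and the completion]{Pure projective modules and the completion: a proof by direct limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a commutative noetherian local ring $R$, the \emph{pure projective} modules are the direct summands of direct sums of finitely generated modules. Herbera, P\v r\'\i hoda and Wiegand proved that two such modules $P$ and $Q$ are isomorphic as soon as $P\otimes_R\widehat R\cong Q\otimes_R\widehat R$. We give a short, self-contained proof, for modules of any cardinality. In place of a back-and-forth construction of the isomorphism, we observe that in the countably generated case both modules are isomorphic to the direct limit of one sequence $P\to Q\to P\to Q\to\cdots$.

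We also give a direct proof of their Levy--Odenthal criterion for countably generated modules. It uses no trace ideals, and it does not need $\widehat R$ to be reduced.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Finitely generated modules over a commutative noetherian local ring $(R,\fm)$ are often studied by passing to the completion $\widehat R$. There the Krull--Schmidt theorem holds, and non-isomorphic modules remain non-isomorphic. To treat summands of infinite direct sums in the same way, one has to answer the following.

\begin{question}\label{q:iso}
Is a pure projective $R$-module $P$ determined, up to isomorphism, by the $\widehat R$-module $\widehat P=P\otimes_R\widehat R$?
\end{question}

The positive answer is the central comparison theorem of Herbera, P\v r\'\i hoda and Wiegand \cite[Theorem~9.11]{HPW}. Their proof adapts the one by which P\v r\'\i hoda showed that projective modules are determined by their radical factors \cite{P}; see also Hubery's exposition \cite{Hu}. A related classification of pure projective modules over semilocal rings by cardinal invariants is given in \cite{P2}. We use none of these results.

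The argument of \cite{HPW} starts from maps $f\colon P\to Q$ and $g\colon Q\to P$ that are mutually inverse modulo $\fm$. An Eilenberg swindle gives $P$ and $Q$ isomorphic complements in direct sums of finitely generated modules. This makes it possible to correct $g$ so that it inverts $f$ on a given finite set, while keeping the congruences. The two maps are then corrected in turn, infinitely often, along two chains of submodules, and the corrections converge to mutually inverse isomorphisms.

We start from the same maps $f$ and $g$, but we never correct them. For countably generated modules our proof is the formula
\begin{equation}\label{eq:main}
P\;\cong\;\varinjlim\bigl(P\xrightarrow{gf}P\xrightarrow{gf}\cdots\bigr)
\;\cong\;\varinjlim\bigl(Q\xrightarrow{fg}Q\xrightarrow{fg}\cdots\bigr)\;\cong\;Q.
\end{equation}
The middle isomorphism holds for any $f$ and $g$, by cofinality. The outer ones are two instances of a statement about a single endomorphism: if it agrees with some automorphism on each finite set, then inverting it does not change the module. The proof of that statement is one short recursion, with no congruence or inverse relation to maintain.

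\bigskip

We now describe the sections, and where their ingredients come from.

In \S\ref{s:limit} we prove \eqref{eq:main} and then remove the countability assumption. The formula \eqref{eq:main} is the new point; we have not seen it used for projective or pure projective modules. The principle behind Lemma~\ref{limit}, that a direct limit depends only on the restrictions of its maps to large enough finite sets, is familiar from Elliott's intertwining argument for $C^*$-algebras \cite{E}. The use of Nakayama's Lemma on a finite subsum in Lemma~\ref{nakayama} is taken from \cite{P} and \cite[Lemma~9.10]{HPW}. The passage to arbitrary cardinality is Kaplansky's d\'evissage \cite{K}. It is only indicated in \cite{HPW}, and we write it out because $P$ and $Q$ must be decomposed compatibly.

In \S\ref{s:completion} we obtain $f$ and $g$ from flat base change, rather than from lifting numbers, and deduce the main result, Theorem~\ref{main}.

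The last section, \S\ref{s:LO}, is not needed for the main result. It treats the companion theorem \cite[Theorem~11.8]{HPW}, which says, in dimension one, which modules come from $R$. That theorem extends a criterion of Levy and Odenthal \cite{LO}. In \cite{HPW} it is derived from the theory of fair-sized projective modules, the descent of idempotent ideals, and the criterion for finitely generated modules over module-finite algebras \cite{HW}. We prove it directly, by short versions of two classical arguments: the Mittag-Leffler argument of Raynaud and Gruson \cite{RG}, and formal glueing (see, for instance, \cite{BL}).

\medskip

In all that follows, $R$ is a commutative noetherian local ring with maximal ideal $\fm$. For an arbitrary $R$-module $X$ we write $\widehat X=X\otimes_R\widehat R$, and $\Add(X)$ is the class of direct summands of direct sums of copies of $X$. The reduction modulo $\fm$ of a homomorphism $f$ is denoted by $\overline f$. We rely only on textbook commutative algebra, mainly the following facts.
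\begin{enumerate}
\item[(F1)] If $E$ is finitely generated and $v$ is an endomorphism of $E$ with $v(E)\subseteq\fm E$, then $1-v$ is onto, hence bijective \cite[Theorems~2.2 and~2.4]{M}.
\item[(F2)] The ring $\widehat R$ is noetherian and local, of the same dimension as $R$, and $R/\fm^n=\widehat R/\fm^n\widehat R$ for all $n$. It is faithfully flat over $R$; in particular, $X\to\widehat X$ is injective for every $X$ \cite[\S\S7, 8, 15]{M}.
\item[(F3)] If $E$ is finitely generated and $X$ is arbitrary, then the natural map $\Hom_R(E,X)\otimes_R\widehat R\to\Hom_{\widehat R}(\widehat E,\widehat X)$ is bijective \cite[Theorem~7.11]{M}.
\end{enumerate}

\section{Inverting an endomorphism of a pure projective module}\label{s:limit}

In this section we show that two pure projective modules are isomorphic if they are linked by maps that are mutually inverse modulo $\fm$. For an endomorphism $u$ of a module $X$, put
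\[
X[u^{-1}]=\varinjlim\bigl(X\xrightarrow{u}X\xrightarrow{u}X\xrightarrow{u}\cdots\bigr).
\]
The terms of a direct system are numbered $0,1,2,\dots$.

\begin{Lemma}\label{limit}
Let $u$ be an endomorphism of a countably generated module $X$. Assume that, on each finitely generated submodule, $u$ agrees with some automorphism of $X$. Then $X[u^{-1}]\cong X$.
\end{Lemma}

\begin{Proof}
Let $x_0,x_1,\dots$ generate $X$, and put $Y_{-1}=0$. For $n=0,1,\dots$ in turn, let $Y_n$ be the finitely generated submodule spanned by
\[
u(Y_{n-1}),\qquad u^j(x_i)\quad(0\le i,j\le n),\qquad \alpha_{n-1}\cdots\alpha_0(x_n),
\]
and let $\alpha_n$ be an automorphism of $X$ that agrees with $u$ on $Y_n$. Then $Y_0\xrightarrow{u}Y_1\xrightarrow{u}\cdots$ is a subsystem of both
\[
X\xrightarrow{u}X\xrightarrow{u}\cdots\qquad\text{and}\qquad X\xrightarrow{\alpha_0}X\xrightarrow{\alpha_1}\cdots,
\]
so its limit embeds in both limits. The first embedding is onto, because the element $x_i$ of the $k$-th term is sent to $u^{n-k}(x_i)\in Y_n$ for $n\ge i,k$. The second system consists of isomorphisms, so its limit is its initial term $X$. The generator $x_n$ of that term is sent into $Y_n$, so the second embedding is onto as well. Hence $X[u^{-1}]\cong\varinjlim Y_n\cong X$.
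\end{Proof}

\begin{Lemma}\label{nakayama}
Let $u$ be an endomorphism of a pure projective $R$-module $P$ such that $\overline u=1$. Then, on each finitely generated submodule $Y$, $u$ agrees with some automorphism of $P$.
\end{Lemma}

\begin{Proof}
Put $h=1-u$, so that $h(P)\subseteq\fm P$. View $P$ as a summand of a direct sum of finitely generated modules, and let $E$ be a finite subsum containing $h(Y)$. The projections onto $P$ and onto $E$ restrict to maps $a\colon E\to P$ and $c\colon P\to E$, and $ac$ is the identity on $h(Y)$. Thus, with $b=ch$, the map $1-ab$ agrees with $u$ on $Y$. Since $ba(E)\subseteq\fm E$, the map $1-ba$ is invertible by (F1). Therefore $1-ab$ is invertible, with inverse $1+a(1-ba)^{-1}b$.
\end{Proof}

\begin{Prop}\label{modm}
Let $f\colon P\to Q$ and $g\colon Q\to P$ be homomorphisms of pure projective $R$-modules such that $\overline f$ and $\overline g$ are mutually inverse. Then $P\cong Q$.
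\end{Prop}

\begin{Proof}
\textbf{Step 1.} \emph{The countably generated case.} The direct limit of
\[
P\xrightarrow{f}Q\xrightarrow{g}P\xrightarrow{f}Q\xrightarrow{g}\cdots
\]
can be computed from the even terms or from the odd terms. So, by Lemmas~\ref{limit} and~\ref{nakayama},
\[
P\cong P[(gf)^{-1}]\cong Q[(fg)^{-1}]\cong Q.
\]

\noindent\textbf{Step 2.} \emph{The general case.} Write $P\oplus Q\oplus C=F=\bigoplus_{i\in I}M_i$ with each $M_i$ finitely generated. Let $p,q\colon F\to F$ be the projections onto $P$ and $Q$, and extend $f$ and $g$ by zero to endomorphisms of $F$. Then
\begin{equation}\label{eq:rel}
f=qfp,\qquad g=pgq,\qquad (p-gf)F\subseteq\fm F,\qquad (q-fg)F\subseteq\fm F.
\end{equation}
Each of $p,q,f,g$ sends each $M_i$ into a finite subsum. By iteration, each $M_i$ lies in a countable subsum that is stable under all four maps. Enumerate these subsums as $(H_\mu)_{\mu<\kappa}$, and put $F_\lambda=\sum_{\mu<\lambda}H_\mu$ for $\lambda\le\kappa$. This is a continuous chain of stable subsums, going from $0$ to $F$.

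The four maps act on $G_\lambda=F_{\lambda+1}/F_\lambda$, which is a countable direct sum of finitely generated modules. The relations \eqref{eq:rel} hold with $G_\lambda$ in place of $F$, because $F_{\lambda+1}\cap\fm F=\fm F_{\lambda+1}$. By Step~1, $pG_\lambda\cong qG_\lambda$.

The modules $pF_\lambda=P\cap F_\lambda$ form a continuous chain from $0$ to $P$, with successive quotients $pG_\lambda$. Each $pF_\lambda$ is a direct summand of $F_\lambda$, hence of $F$, hence of $pF_{\lambda+1}$. Therefore $P\cong\bigoplus_{\lambda<\kappa}pG_\lambda$. In the same way $Q\cong\bigoplus_{\lambda<\kappa}qG_\lambda$, and so $P\cong Q$.
\end{Proof}

\begin{Ex}
The map $f$ itself need not be an isomorphism. Take $P=Q=R[T]$ and $g=1$, and let $f$ be multiplication by $1-rT$, where $r\in\fm$ is not nilpotent. Then $f$ is not onto. The direct limit in Step~1 is $R[T,(1-rT)^{-1}]$. It contains $R[T]$ properly, but by the two lemmas it is again a free $R$-module.
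\end{Ex}

\begin{Rem}
The same proof applies to projective right modules over any ring $S$, with Jacobson radical $J$. Take every $M_i$ equal to $S$ and replace $\fm X$ by $XJ$. In Lemma~\ref{nakayama}, $ba$ is then a square matrix with entries in $J$, so $1-ba$ is invertible. An isomorphism $P/PJ\to Q/QJ$ and its inverse lift to maps $f$ and $g$ by projectivity. We thus recover the theorem of \cite{P} that $P/PJ\cong Q/QJ$ implies $P\cong Q$.
\end{Rem}

\section{Descending isomorphisms from the completion}\label{s:completion}

It remains to produce the maps $f$ and $g$. By (F2), we may identify $\widehat X/\fm\widehat X$ with $X/\fm X$ for every $R$-module $X$.

\begin{Lemma}\label{approx}
Let $P$ and $Q$ be $R$-modules, with $P$ pure projective. For every $\widehat R$-homomorphism $\varphi\colon\widehat P\to\widehat Q$ there is an $R$-homomorphism $f\colon P\to Q$ with $\overline f=\overline\varphi$.
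\end{Lemma}

\begin{Proof}
For fixed $Q$, the class of modules $P$ with this property is closed under direct sums and direct summands. So we may assume that $P$ is finitely generated. By (F3), $\varphi$ is a finite sum $\sum_jf_j\otimes s_j$ with $f_j\colon P\to Q$ and $s_j\in\widehat R$. Choose $r_j\in R$ congruent to $s_j$ modulo $\fm\widehat R$, and take $f=\sum_jr_jf_j$.
\end{Proof}

\begin{Th}\label{main} \emph{(\cite[Theorem~9.11]{HPW})}
Let $R$ be a commutative noetherian local ring. Two pure projective $R$-modules $P$ and $Q$ are isomorphic if and only if the $\widehat R$-modules $P\otimes_R\widehat R$ and $Q\otimes_R\widehat R$ are isomorphic.
\end{Th}

\begin{Proof}
Necessity is clear. For sufficiency, apply Lemma~\ref{approx} to an isomorphism $\widehat P\to\widehat Q$ and to its inverse. The resulting maps $f$ and $g$ are mutually inverse modulo $\fm$, so Proposition~\ref{modm} gives $P\cong Q$.
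\end{Proof}

Write $V^*(M)$ for the monoid, under direct sum, of isomorphism classes of countably generated modules in $\Add(M)$. The following is a special case of the theorem.

\begin{Cor}\label{monoid}
For every finitely generated $R$-module $M$, the monoid morphism $V^*(M)\to V^*(\widehat M)$ given by $[X]\mapsto[\widehat X]$ is injective.
\end{Cor}

\section{Extended modules and the Levy--Odenthal criterion}\label{s:LO}

In this section we identify the image of the map in Corollary~\ref{monoid} for torsion-free modules over one-dimensional domains. An $\widehat R$-module is \emph{extended from} the $R$-module $X$ if it is isomorphic to $\widehat X$. If $A$ is a submodule of $X$, flatness lets us regard $\widehat A$ as a submodule of $\widehat X$. The first result holds in any dimension.

\begin{Prop}\label{descent}
Let $M$ be a finitely generated $R$-module, and let $X$ be an $R$-module such that $\widehat X$ is a countably generated module in $\Add(\widehat M)$. Then $X$ is a countably generated module in $\Add(M)$.
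\end{Prop}

\begin{Proof}
There is a countably generated submodule $X'\subseteq X$ with $\widehat{X'}=\widehat X$. By faithful flatness, $X'=X$.

\smallskip
\noindent\textbf{Step 1.} \emph{Every finitely generated $A\subseteq X$ lies in a finitely generated $B\subseteq X$ with the following property: for each finitely generated $C$ with $A\subseteq C\subseteq X$, some map $C\to B$ is the identity on $A$ and factors through a finite power of $M$.}

The module $\widehat X$ is a summand of a direct sum of copies of $\widehat M$, and $\widehat A$ lies in a finite subsum. So there are finitely many maps $\gamma_j\colon\widehat X\to\widehat M$ and $\beta_j\colon\widehat M\to\widehat X$ such that $\sum_j\beta_j\gamma_j$ is the identity on $\widehat A$. Choose a finitely generated $B\supseteq A$ such that $\widehat B$ contains the images of all the $\beta_j$. Given $C$, consider
\[
\Phi\colon\Hom_R(M,B)\otimes_R\Hom_R(C,M)\to\Hom_R(A,B),\qquad\beta\otimes\gamma\mapsto\beta\gamma|_A.
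\]
By (F3), $\Phi\otimes_R\widehat R$ is the analogous map for $\widehat M,\widehat A,\widehat B,\widehat C$, so its image contains the inclusion $\widehat A\to\widehat B$. Thus the class of the inclusion $A\to B$ in $\operatorname{Coker}\Phi$ vanishes in $(\operatorname{Coker}\Phi)\otimes_R\widehat R$. By (F2) this class is zero, which is the claim.

\smallskip
\noindent\textbf{Step 2.} \emph{Construction of a splitting.} The property in Step~1 survives enlarging $B$. So $X$ is the union of a chain $X_0\subseteq X_1\subseteq\cdots$ of finitely generated submodules in which $X_{n+1}$ serves as $B$ for $A=X_n$. Taking $C=X_{n+2}$, we get maps $r_n\colon X_{n+2}\to X_{n+1}$ that are the identity on $X_n$ and factor through finite powers $M^{k_n}$. Define $t_n\colon X\to X$ by
\[
t_n(x)=r_nr_{n+1}\cdots r_m(x)\qquad\text{for any $m\ge n$ with $x\in X_m$.}
\]
This does not depend on $m$, since $r_{m+1}(x)=x$. The map $t_n$ is the identity on $X_n$ and has image in $X_{n+1}$. As $t_n=r_nt_{n+1}$, we can write $t_n=b_na_n$ with $a_n\colon X\to M^{k_n}$ and $b_n\colon M^{k_n}\to X$.

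Put $d_n=t_n-t_{n-1}$, where $t_{-1}=0$. For $x\in X$, the element $d_n(x)$ lies in $X_{n+1}$ and is zero for large $n$. Hence
\[
x=\sum_{n\ge0}d_n(x)=\sum_{n\ge0}t_{n+1}d_n(x)=\sum_{n\ge0}b_{n+1}a_{n+1}d_n(x).
\]
So $x\mapsto(a_{n+1}d_n(x))_n$ is a split embedding of $X$ in $\bigoplus_{n\ge0}M^{k_{n+1}}$.
\end{Proof}

When $\widehat R$ is reduced, the next statement is \cite[Theorem~11.8]{HPW}.

\begin{Th}\label{LOth}
Let $R$ be a one-dimensional noetherian local domain, and let $K(\widehat R)$ be the total quotient ring of $\widehat R$. Let $M$ be a finitely generated torsion-free $R$-module, and let $N\in\Add(\widehat M)$ be countably generated. The following are equivalent:
\begin{enumerate}
\item[(i)] $N\cong\widehat X$ for some $R$-module $X$;
\item[(ii)] $N\otimes_{\widehat R}K(\widehat R)$ is a free $K(\widehat R)$-module of at most countable rank;
\item[(iii)] $N\cong\widehat X$ for some countably generated $X\in\Add(M)$.
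\end{enumerate}
\end{Th}

\begin{Proof}
Let $K$ be the field of fractions of $R$. By flatness, the nonzero elements of $R$ are regular on $\widehat R$ and on $\widehat M$, hence also on $N$. The localization $K\otimes_R\widehat R$ is artinian, because $\dim\widehat R=1$ and the maximal ideal of $\widehat R$ meets $R\setminus\{0\}$. Its regular elements are therefore units, and $K\otimes_R\widehat R=K(\widehat R)$. In particular, $N$ embeds in $N\otimes_RK=N\otimes_{\widehat R}K(\widehat R)$.

$(i)\Rightarrow(iii)$. This follows from Proposition~\ref{descent}.

$(iii)\Rightarrow(ii)$. The $K$-vector space $X\otimes_RK$ has at most countable dimension, and $N\otimes_RK\cong(X\otimes_RK)\otimes_KK(\widehat R)$.

$(ii)\Rightarrow(i)$. By hypothesis, we may identify $N\otimes_RK$ with $\widehat V$ for a $K$-vector space $V$. Let $\pi\colon\widehat V\to T=\widehat V/N$ be the projection, and let $\rho\colon V\to T$ be its restriction to $V$. Each element of $T$ is killed by a nonzero element of $R$, hence by a power of $\fm$. Since $R/\fm^n=\widehat R/\fm^n\widehat R$, the natural map $T\to T\otimes_R\widehat R$ is bijective. So is its left inverse, the multiplication map $\mu\colon T\otimes_R\widehat R\to T$. Now $\pi=\mu\circ(\rho\otimes_R\widehat R)$, and flatness gives
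\[
N=\ker\pi=\ker(\rho\otimes_R\widehat R)\cong(\ker\rho)\otimes_R\widehat R.
\]
Thus $N$ is extended from $X=\ker\rho$.
\end{Proof}

\end{document}
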